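\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[Generic growth of resonances]{Generic growth of resonances for manifolds hyperbolic near infinity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,g_0)$ be a conformally compact manifold of dimension $n+1$ with curvature $-1$ off a compact set. Borthwick, Christiansen, Hislop and Perry showed that a generic compactly supported perturbation of $g_0$ has a resonance counting function of order $n+1$. We give a short proof based on one Fredholm determinant. It uses no scattering matrix, no wave trace, and no example with many resonances. In odd dimensions, the resonances are forced by the change of sign of the volume element when a complex conformal factor winds once around the origin.
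\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

On a non-compact manifold, the discrete spectral data of the Laplacian are its resonances, the poles of the continued resolvent. In dimension $m$ one expects about $r^m$ of them in a disc of radius $r$. Upper bounds of this size are known in many settings. Lower bounds can fail completely: odd-dimensional hyperbolic space has no resonances. It is therefore natural to seek lower bounds for generic metrics.

For manifolds hyperbolic near infinity, such bounds were obtained by Borthwick, Christiansen, Hislop and Perry \cite{BCHP}. Our aim is a simpler proof of their theorem. The argument in \cite{BCHP} first develops scattering theory for complex metrics, leading to a factorization of the relative scattering determinant, Weyl asymptotics for the scattering phase, and a relative Poisson formula. It then produces one metric with many resonances by gluing in a large sphere, as in Sj\"ostrand--Zworski \cite{SZ93}, and analyzing the wave trace microlocally. The pluripotential method of Christiansen \cite{C05,C06} and Christiansen--Hislop \cite{CH} passes from this example to generic metrics. The sharper results for Euclidean potentials due to Dinh--Vu \cite{DV} and Cunningham \cite{Cu} also start from an explicit example.

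The proof below needs none of these steps. From scattering theory it takes only the continuation of the resolvent and the upper bounds collected in Theorem \ref{thm:known}, on which \cite{BCHP} also rests. The other tools are textbook facts about entire and subharmonic functions, trace ideals, and elliptic operators.

Here is the setting. Let $X$ be the interior of a compact connected manifold $\overline X$ with nonempty boundary, of dimension $m=n+1\geq2$, and let $x$ be a boundary defining function. A metric $g$ on $X$ is \emph{hyperbolic near infinity} if $x^2g$ extends to a smooth metric on $\overline X$ and $g$ has sectional curvature $-1$ off a compact set. With $\Delta_g$ the positive Laplacian, put
\[
\mu=\mu(s)=s(s-n),\qquad R_g(s)=(\Delta_g+\mu)^{-1}.
\]
The resolvent continues meromorphically from $\Re s>n$ to $\C$. A pole $\zeta$ is a \emph{resonance}, of multiplicity $m_g(\zeta)=\rank\Res_{s=\zeta}R_g(s)$, and we set
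\[
N_g(r)=\sum_{|\zeta-n/2|\leq r}m_g(\zeta).
\]
The \emph{order} of $N_g$ is $\limsup_{r\to\infty}\log N_g(r)/\log r$. It never exceeds $m$, and $g$ is called \emph{resonance-deficient} if it is less than $m$.

For a compact set $K\subset X$, let $\cG(g_0,K)$ be the space of smooth metrics equal to $g_0$ outside $K$, with the $C^\infty$ topology. Let $\cM(g_0,K)$ consist of those $g\in\cG(g_0,K)$ for which $N_g$ has order $n+1$.

\begin{theorem}[{\cite[Theorem 1.1]{BCHP}}]\label{thm:main}
Let $(X,g_0)$ be hyperbolic near infinity, and let $K\subset X$ be compact with nonempty interior.
\newline(i) For $n$ odd, $\cM(g_0,K)$ contains a dense open subset of $\cG(g_0,K)$.
\newline(ii) For $n$ even, $\cM(g_0,K)$ is a dense $G_\delta$ subset of $\cG(g_0,K)$.
\end{theorem}

\begin{remark}
The condition on the interior of $K$ is tacit in \cite{BCHP}, where both parts use it. Without it $\cG(g_0,K)=\{g_0\}$, and $\mathbb H^3$ would contradict (ii).
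\end{remark}

\begin{remark}
We obtain density by conformal changes alone. The theorem therefore also holds within each conformal class in $\cG(g_0,K)$.
\end{remark}

The new point is the following. For the family $e^{2z\phi}g_0$, $z\in\C$, the eigenvalue equation at high energy sees $z$ only through $e^{2z\phi}$, to leading order. The Weyl term of its determinant involves the volume density $e^{mz\phi}$. Let $m$ be odd and let $\phi$ be close to the characteristic function of a ball. At $z=i\pi$ the first quantity has returned to $1$ off a thin shell, while the second has changed sign on the ball. This is possible only if the determinant has at least $c|s|^m$ zeros as a function of $z$. An interval of resonance-deficient metrics in the family would allow only $o(|s|^m)$ zeros.

Several supporting ideas are borrowed. The use of a complex parameter and the decomposition into closed sets come from \cite{C05,C06,CH}, and the reduction of (i) to volume from \cite{BCHP}. Reading the volume off a logarithmic term in a relative determinant is an argument of Borthwick--Judge--Perry \cite{BJP} and Borthwick--Perry \cite{BP}. Comparison with a compact reference problem is standard since \cite{SZ91}. Trace asymptotics and compactness have been used to produce eigenvalues of operator pencils; see Robert \cite{Ro}. Lemma \ref{lem:lelong} is an elementary case of Lelong's results on order in one variable \cite{LG}, and the nested cutoffs of Lemma \ref{lem:smooth} are a device used, for instance, by Bebendorf--Hackbusch \cite{BH}.

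Section \ref{sec:det} constructs the determinant. Section \ref{sec:even} deduces part (i) from Weyl's law. In section \ref{sec:zeros} we count zeros in $z$, and in section \ref{sec:generic} we prove part (ii). One singular value estimate is left to Appendix \ref{app}.

\section{Complexified Laplacian and relative determinant}\label{sec:det}

We use two facts about an entire function $f\not\equiv0$ \cite[Chapter VIII]{Ti}. By Hadamard's theorem, if $f$ has order at most $L$, then $f=e^Qf_1$, where $Q$ is a polynomial of degree at most $L$ and the canonical product $f_1$ has the same order as the counting function of the zeros. By the minimum modulus theorem, if $f$ has order less than $q$, then
\begin{equation}\label{eq:minmod}
\bigl|\log|f(s)|\bigr|\leq r^q\quad\text{on }|s|=r,\text{ for all $r$ outside a set of finite measure.}
\end{equation}

Let $\|\cdot\|_a$ be the $\ell^a$ (quasi-)norm of the singular values, and $\cI_a$ the corresponding Schatten class. Fix $p=2m$, and for $B\in\cI_p$ put
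\[
\ell(B)=\sum_{j=1}^{p-1}\frac{(-B)^j}{j},\qquad \cE(B)=(I+B)e^{\ell(B)},\qquad {\det}_p(I+B)=\det\cE(B).
\]
Then $\cE(B)-I\in\cI_1$ depends holomorphically on $B$, the number $\det_p(I+B)$ is the product of $\cE(\lambda)$ over the eigenvalues $\lambda$ of $B$, and \cite[Chapter 9]{Si}
\begin{equation}\label{eq:detp}
\log|{\det}_p(I+B)|\leq C_p\|B\|_p^p.
\end{equation}

\subsection{The continued resolvent}

Let $\Omega\supset K$ be a relatively compact domain with smooth boundary. Extending by zero and restricting, we regard $R_g(s)$ as a map $L^2(\Omega)\to H^2(\Omega)$. Unmarked norms are operator norms on $L^2(\Omega,dg_0)$.

\begin{theorem}[\cite{MM,GZ,CV,Bo}]\label{thm:known}
Let $g$ be hyperbolic near infinity. Then $R_g(s):L^2_{\rm comp}\to H^2_{\rm loc}$ is meromorphic on $\C$ with polar parts of finite rank, and $N_g(r)=O(r^m)$. For each $\Omega$ there are radii $r_N$, with $c N\leq r_N\leq CN$ for large integers $N$, such that $\|R_g(s)\|\leq\exp(CN^{m+2})$ on $|s|=r_N$.
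\end{theorem}

The last statement is the bound given by the Guillop\'e--Zworski parametrix. In the notation of \cite[\S2]{Bo}, $R_g=M_N(I-K_N)^{-1}$, and \cite[Lemma 4.4]{Bo} is this bound for $(I-K_N)^{-1}$ on $x^NL^2$. If the boundary charts are taken disjoint from $\Omega$, the restriction of $M_N(s)$ to $\Omega$ is a cut-off $L^2$ resolvent independent of $s$. The weights cost only a factor $e^{CN}$.

We also recall the standard form of the polar parts.

\begin{lemma}\label{lem:polar}
Near any $\zeta\in\C$, $R_g(s)$ is the sum of a holomorphic family and $\Lambda(s)^{-1}\Pi(s)$. Here $\Pi(s)$ maps into a fixed finite-dimensional space $E$, $\Lambda(s)\in\operatorname{End}E$, and both are holomorphic. The order of vanishing of $\det\Lambda$ at $\zeta$ is finite, and equals $m_g(\zeta)$ if $\zeta\neq n/2$.
\end{lemma}

\begin{proof}
For $\zeta=n/2$, take $\Lambda$ to be a power of $s-\zeta$. Otherwise $y=\mu(s)-\mu(\zeta)$ is a local coordinate. Write the polar part as $\sum_{j\geq1}A_jy^{-j}$. Since $R_g$ is a two-sided inverse of $\Delta_g+\mu$ on $C_0^\infty(X)$,
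\[
A_{j+1}=-(\Delta_g+\mu(\zeta))A_j=-A_j(\Delta_g+\mu(\zeta)).
\]
So $\Delta_g+\mu(\zeta)$ restricts to a nilpotent map $J$ on $E=\operatorname{ran}A_1$, and the polar part is $(y+J)^{-1}A_1$. The residue in $s$ of $(y+J)^{-1}$ is a polynomial in $J$ with constant term $1/\mu'(\zeta)$, hence invertible. Thus $\dim E=m_g(\zeta)$, and we take $\Lambda=y+J$.
\end{proof}

Let $H_g$ be the canonical product that vanishes at each resonance to the same order as $\det\Lambda$. Its order is at most $m$, and less than $m$ if $g$ is resonance-deficient. By Cramer's rule $H_gR_g$ is entire, so Theorem \ref{thm:known} and the maximum principle give
\begin{equation}\label{eq:HR}
\|H_g(s)R_g(s)\|\leq\exp\bigl(C(1+|s|)^{m+2}\bigr).
\end{equation}

\subsection{The relative determinant}

Let $P_g$ be the Dirichlet realization of $\Delta_g$ on $\Omega$, with domain $H^2\cap H^1_0$, and let $G_g(s)=(P_g+\mu)^{-1}$. A subscript $0$ refers to $g_0$. Set $T=P_0^{-1}$ and $B_0=\mu T$. By Weyl's law the inclusion $H_0^1(\Omega)\to L^2(\Omega)$ belongs to $\cI_p$, since $p>m$.

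We consider two kinds of operator $\Delta=\Delta_0+V$, where $V$ is a differential operator of order at most two with coefficients supported in $K$. In both cases
\begin{equation}\label{eq:ThetaB}
(P_0+V+\mu)T=\Theta(I+B),
\end{equation}
where $\Theta$ is bounded, invertible and independent of $s$, and $B\in\cI_p$ is affine in $\mu$.

\begin{itemize}
\item[(a)] For $\Delta=\Delta_g$ with $g\in\cG(g_0,K)$, take $\Theta=P_gT$ and $B=\mu\Theta^{-1}T$.
\item[(b)] For a real smooth function $\phi$ supported in $K$ and $z\in\C$, let
\[
\Delta=e^{-2z\phi}\bigl(\Delta_0-(m-2)z\nabla\phi\cdot\nabla\bigr).
\]
For real $z$ this is the Laplacian of $g_z=e^{2z\phi}g_0$. We have $\Delta+\mu=e^{-2z\phi}(\Delta_0+\mu+W)$, where
\begin{equation}\label{eq:W}
W=\mu(e^{2z\phi}-1)-(m-2)z\nabla\phi\cdot\nabla.
\end{equation}
Take $\Theta=e^{-2z\phi}$ and $B=(\mu+W)T$. These are entire in $z$.
\end{itemize}

Define
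\begin{equation}\label{eq:D}
U(s)=e^{\ell(B)}\,\Theta^{-1}\bigl(I+VR_0(s)\bigr)\,e^{-\ell(B_0)},\qquad D(s)=\det U(s).
\end{equation}
In case (b) we write $D(z,s)$, and note that $D(0,s)=1$.

To see that the determinant exists, put $S=V(R_0-G_0)$. By Lemma \ref{lem:smooth}, $S$ is holomorphic in trace norm away from the poles of $R_0$ and $G_0$. From \eqref{eq:ThetaB} we get $I+VG_0=\Theta(I+B)(I+B_0)^{-1}$, and so
\begin{equation}\label{eq:U}
U=\cE(B)\cE(B_0)^{-1}+e^{\ell(B)}\Theta^{-1}Se^{-\ell(B_0)}.
\end{equation}
Thus $U-I$ is also holomorphic in trace norm away from these poles.

The phrase ``$\Delta=\Delta_g$'' will cover both case (a) and case (b) with $z$ real. In that situation the resolvent identity gives
\begin{equation}\label{eq:inverse}
(I+VR_0)^{-1}=I-VR_g,\qquad (I+VG_0)^{-1}=I-VG_g.
\end{equation}
Factoring the first term out of \eqref{eq:U}, we obtain
\begin{equation}\label{eq:split}
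D=\frac{\det_p(I+B)}{\det_p(I+B_0)}\,F,\qquad F=\det\bigl(I+(I-VG_g)S\bigr).
\end{equation}

\begin{proposition}\label{prop:divisor}
The function $H_0D$ is entire, jointly in $(z,s)$ in case {\rm(b)}. If $\Delta=\Delta_g$, then $D\not\equiv0$ and $H_g/D$ is entire.
\end{proposition}

\begin{proof}
Near $\zeta\in\C$, Lemma \ref{lem:polar} and \eqref{eq:D} give $U=U_1+\alpha\Lambda^{-1}\beta$, where $U_1$, $\alpha:E\to L^2(\Omega)$ and $\beta:L^2(\Omega)\to E$ are holomorphic in operator norm. The family $U_1-I$ is holomorphic in trace norm for small $|s-\zeta|>0$, hence across $s=\zeta$ by Cauchy's formula. Therefore
\[
\det\Lambda\cdot\det U=\det\begin{pmatrix}U_1&-\alpha\\ \beta&\Lambda\end{pmatrix}
\]
is holomorphic near $s=\zeta$. In case (b) each step is holomorphic in $z$ as well.

If $\Delta=\Delta_g$, then $U^{-1}=e^{\ell(B_0)}(I-VR_g)\Theta e^{-\ell(B)}$ off a discrete set, by \eqref{eq:inverse}. The same argument applies to $1/D=\det U^{-1}$, with $R_g$ in place of $R_0$.
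\end{proof}

\begin{proposition}\label{prop:factor}
There is an integer $L$, depending only on $m$, with the following property. If $\Delta=\Delta_g$ and both $g_0$ and $g$ are resonance-deficient, then
\[
H_0D=e^Qf_1,
\]
where $Q$ is a polynomial of degree at most $L$ and $f_1\not\equiv0$ is entire of order less than $m$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:divisor}, $H_0D$ divides $H_0H_g$, so its zero counting function has order less than $m$. By Hadamard's theorem it remains to bound the order of $H_0D$.

The poles $\zeta$ of $G_0$ and $G_g$ satisfy $\sum|\zeta|^{-m-1}<\infty$ by Weyl's law. So for $r$ outside a set of finite measure, the circle $|s|=r$ stays at distance at least $|\zeta|^{-m-1}$ from each of them. By self-adjointness, $\|G_0\|$ and $\|VG_g\|$ are polynomially bounded on these circles. Using \eqref{eq:HR}, and \eqref{eq:minmod} for $H_0$, we find that for $r$ outside a set of finite measure,
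\[
\|I-VG_g\|\,\|R_0-G_0\|\leq e^k\quad\text{on }|s|=r,\qquad k=\lceil r^{m+3}\rceil\geq p.
\]
For $0<a\leq1$ and $t\geq0$ we have $\log(1+t)\leq t^a/a$, so Weyl's inequality gives $\log|\det(I+A)|\leq\|A\|_a^a/a$. Take $a=p/k$ and apply Lemma \ref{lem:smooth} with $\kappa=0$. On the same circles,
\[
\log|F|\leq\frac kp\Bigl(e^k(Ck^2)^{k+2}\Bigr)^{p/k}\leq C'k^{4p+1}.
\]
The other two determinants in \eqref{eq:split} are entire of order at most $2p$ by \eqref{eq:detp}, so \eqref{eq:minmod} controls their quotient. The maximum principle now shows that $H_0D$ has order at most $L=(m+3)(4p+1)$.
\end{proof}

\section{Lower bounds from the relative volume}\label{sec:even}

In even dimensions, Weyl's law contributes a term to $\log D$ that no polynomial can absorb.

\begin{proposition}\label{prop:volume}
Let $m$ be even. If $g_0$ and $g\in\cG(g_0,K)$ are both resonance-deficient, then $\Vol(K,g)=\Vol(K,g_0)$.
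\end{proposition}

\begin{proof}
Let $v=\Vol(K,g)-\Vol(K,g_0)$. We use case (a), with $s\to+\infty$ real. Then $\|VG_g\|$ is bounded and $\|R_0-G_0\|\leq2/\mu$. Lemma \ref{lem:smooth} with $k=p$ and $\kappa=\mu$ gives $\|S\|_1\to0$, so $F\to1$.

The operator $\Theta^{-1}T=(P_0P_g^{-1})T$ has the same nonzero eigenvalues as $T(P_0P_g^{-1})=P_g^{-1}$. Hence, if $\lambda_j(g)$ are the eigenvalues of $P_g$, \eqref{eq:split} gives
\[
\log|D(s)|=\psi_g(\mu)-\psi_{g_0}(\mu)+o(1),\qquad \psi_g(\mu)=\sum_j\log\cE\bigl(\mu/\lambda_j(g)\bigr).
\]
By Weyl's law,
\[
\psi_g^{(p)}(\mu)=(-1)^{p-1}(p-1)!\sum_j(\lambda_j(g)+\mu)^{-p}=\bigl(c\Vol(\Omega,g)+o(1)\bigr)\mu^{m/2-p},
\]
where $c\neq0$ depends only on $m$. Integrate $p$ times, from $+\infty$ while the exponent is less than $-1$ and from $1$ afterwards. As $m/2$ is an integer, the exponent passes through $-1$, and we get
\[
\log|D(s)|=(\text{a polynomial in }\mu)+\bigl(c'v+o(1)\bigr)\mu^{m/2}\log\mu,\qquad c'\neq0.
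\]
On the other hand, Proposition \ref{prop:factor} and \eqref{eq:minmod} give $\log|D(s)|=\Re Q(s)+o(s^m)$ along a sequence $s\to+\infty$. Along that sequence, a polynomial in $s$ thus equals $(2c'v+o(1))s^m\log s$. This forces $v=0$.
\end{proof}

\begin{proof}[Proof of part (i) of Theorem \ref{thm:main}]
We may assume that some metric in $\cG(g_0,K)$ is resonance-deficient, and relabel it $g_0$. By Proposition \ref{prop:volume}, $\cM(g_0,K)$ contains the open set where $\Vol(K,g)\neq\Vol(K,g_0)$. This set is dense, because $t\mapsto\Vol(K,e^{2t\phi}g)$ is strictly increasing for any nonzero smooth $\phi\geq0$ supported in $K$.
\end{proof}

\section{A conformal perturbation with many zeros}\label{sec:zeros}

Let $m\geq3$ be odd. Choose $\nu\in\{1,e^{2\pi i/m}\}$ so that, with the principal branch of the power,
\[
a_m:=(4\pi)^{-m/2}\,\nu^{m/2}\,\Gamma(-m/2)>0.
\]
Note that $\nu\notin(-\infty,0]$. For small $h>0$, let $s(h)$ be the solution of $\mu(s)=\nu h^{-2}$ with $\Re s>n$. Then $|s(h)|\sim1/h$, and $R_0(s(h))$ is the ordinary $L^2$ resolvent. No assumption on resonances is made in this section.

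\begin{theorem}\label{thm:zeros}
There are a smooth $\phi:X\to[0,1]$ supported in $K$ and $c>0$ such that, for all small $h$, the function $z\mapsto D(z,s(h))$ has at least $ch^{-m}$ zeros in $|z|<4$, counted with multiplicity.
\end{theorem}

For now let $\phi:X\to[0,1]$ be any smooth function supported in $K$, and write $w=e^{2z\phi}-1$. Take $\chi\in C_0^\infty(\Omega)$ equal to $1$ near $K$. By \eqref{eq:W}, at $s=s(h)$,
\begin{equation}\label{eq:Z}
Z:=WR_0\chi=\bigl(\nu w-(m-2)zh\,\nabla\phi\cdot h\nabla\bigr)(h^2\Delta_0+\nu)^{-1}\chi.
\end{equation}
In case (b) we have $\Theta^{-1}(I+VR_0)=I+WR_0$, and therefore
\[
U=\bigl[e^{\ell(B)}\cE(WR_0)e^{-\ell(B)}\bigr]\bigl[e^{\ell(B)}e^{-\ell(WR_0)}e^{-\ell(B_0)}\bigr].
\]
Both $U$ and the first bracket are holomorphic in $z$ with values in $I+\cI_1$. Hence so is the second bracket, which is invertible. Also, $WR_0$ and $Z$ have the same nonzero eigenvalues, because $\chi W=W$. It follows that $D(z,s(h))$ and $\det_p(I+Z)$ have the same zeros in $z$, with multiplicity. We study the subharmonic functions
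\[
u_h(z)=h^m\log|{\det}_p(I+Z)|,\qquad u_h(0)=0.
\]

\begin{lemma}\label{lem:limits}
As $h\to0$, the functions $u_h$ are locally uniformly bounded above on $\C$, and
\begin{equation}\label{eq:upper}
\limsup_{h\to0}u_h(z)\leq C_m\int_X|e^{2z\phi}-1|^p\,dg_0,
\end{equation}
with $C_m$ depending only on $m$. For $z$ near $0$,
\begin{equation}\label{eq:limit}
\lim_{h\to0}u_h(z)=a_m\Re\int_Xb(z\phi)\,dg_0,\qquad b(z)=\sum_{k=0}^{p-1}\binom{m/2}{k}(e^{2z}-1)^k-e^{mz}.
\end{equation}
\end{lemma}

\begin{proof}
We use the elliptic parametrix and the leading term of the trace in the semiclassical calculus \cite[Chapters 4 and 14]{Zw}. The operator $h^2\Delta_0+\nu$ is elliptic, and its inverse is uniformly bounded on $L^2(X)$. So $Z$ is a compactly supported semiclassical pseudodifferential operator of order $-1$, with symbol
\[
\frac{\nu w}{|\xi|^2+\nu}+O\bigl(h\langle\xi\rangle^{-1}\bigr),
\]
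locally uniformly in $z$. For a compactly supported operator of order less than $-m$, the trace is $(2\pi h)^{-m}$ times the integral of the leading symbol over $T^*X$, up to $O(h^{1-m})$. Since $p=2m$, this gives
\[
h^m\|Z\|_p^p=h^m\Tr(Z^*Z)^m\longrightarrow(2\pi)^{-m}\int_{\R^m}\bigl||\xi|^2+\nu\bigr|^{-p}d\xi\int_X|w|^p\,dg_0,
\]
locally uniformly in $z$. The upper bounds follow from \eqref{eq:detp}.

In the same way, for each $k\geq p$,
\begin{align*}
h^m\Tr Z^k\longrightarrow{}&(2\pi)^{-m}\int_{\R^m}\frac{\nu^k\,d\xi}{(|\xi|^2+\nu)^k}\int_Xw^k\,dg_0\\
&=\Bigl(\frac{\nu}{4\pi}\Bigr)^{m/2}\frac{\Gamma(k-m/2)}{\Gamma(k)}\int_Xw^k\,dg_0
=(-1)^kk\,a_m\binom{m/2}{k}\int_Xw^k\,dg_0.
\end{align*}
For $z$ near $0$ we have $|w|\leq\frac12$, and $\|Z\|\leq\frac12$ for all small $h$ by \eqref{eq:Z}. Then
\[
u_h(z)=\Re\sum_{k\geq p}\frac{(-1)^{k-1}}{k}\,h^m\Tr Z^k,\qquad |h^m\Tr Z^k|\leq2^{p-k}h^m\|Z\|_p^p\leq C2^{-k}.
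\]
By dominated convergence, $u_h(z)\to-a_m\Re\int\sum_{k\geq p}\binom{m/2}{k}w^k\,dg_0$. This is \eqref{eq:limit}, since the full binomial series sums to $(1+w)^{m/2}=e^{mz\phi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
Suppose that the conclusion fails for a given $\phi$. Then the number of zeros in $|z|<4$ is $o(h^{-m})$ along a sequence $h\to0$. A sequence of subharmonic functions on a disc that is locally uniformly bounded above, and does not tend to $-\infty$ locally uniformly, has a subsequence converging in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Ho}. As $u_h(0)=0$, we may assume that $u_h\to u$ in $L^1_{\rm loc}$ and almost everywhere on $|z|<4$.

The Laplacian of $u_h$ is $2\pi h^m$ times the counting measure of the zeros, so it tends to $0$. Thus we may take $u$ harmonic. By \eqref{eq:limit} and unique continuation,
\[
u(z)=a_m\Re\int_Xb(z\phi)\,dg_0\qquad\text{for all }|z|<4.
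\]
Moreover, $u$ obeys the bound in \eqref{eq:upper} almost everywhere, hence everywhere by continuity. At $z=i\pi$ this reads
\[
a_m\Re\int_Xb(i\pi\phi)\,dg_0\leq C_m\int_X|e^{2\pi i\phi}-1|^p\,dg_0.
\]
Both integrands are bounded in terms of $m$, and both vanish where $\phi=0$. Where $\phi=1$, the right one vanishes, while the left one is $b(i\pi)=1-e^{im\pi}=2$ because $m$ is odd. Therefore
\[
\Vol\{\phi=1\}\leq C'_m\Vol\{0<\phi<1\},
\]
with $C'_m$ independent of $\phi$. This inequality is false when $\phi$ equals $1$ on a small ball in the interior of $K$ and falls to $0$ across a sufficiently thin shell. The theorem holds for any such $\phi$.
\end{proof}

\section{Generic lower bounds in odd dimensions}\label{sec:generic}

It remains to convert zeros in $z$ into resonances.

\subsection{Entire functions of two variables}

\begin{lemma}\label{lem:lelong}
Let $\Phi$ be entire on $\C^2$. Suppose that $\Phi(t,\cdot)$ has order less than $m$ for every $t$ in an open real interval. Then there are $q<m$ and $C$ such that
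\[
\log|\Phi(z,s)|\leq C(1+|s|^q)\qquad\text{for }|z|\leq5,\ s\in\C.
\]
\end{lemma}

\begin{proof}
The closed sets $\{t:\log|\Phi(t,s)|\leq j+|s|^{m-1/j}\text{ for all }s\}$, $j\geq1$, cover the interval. By Baire's theorem one of them contains an interval $[t_0-\delta,t_0+\delta]$. Put $q_0=m-1/j$, and choose $0<\varepsilon<1$ with $q:=q_0/(1-\varepsilon)<m$.

Write $\Phi=\sum_kc_k(z)s^k$ and substitute $z=t_0+\delta(\tau+\tau^{-1})/2$. The circle $|\tau|=1$ maps to $[t_0-\delta,t_0+\delta]$, and for large $R$ the image of $1\leq|\tau|\leq R$ contains $|z|\leq5$. For $k\geq1$, Cauchy's estimates on $|s|=k^{1/q_0}$ and on $|s|=1$ give
\[
|c_k|\leq e^{j+k}k^{-k/q_0}\quad\text{on }|\tau|=1,\qquad |c_k|\leq C\quad\text{on }|\tau|=R^{1/\varepsilon},
\]
with $C$ independent of $k$. By the three circles theorem, $|c_k|\leq C'e^kk^{-k/q}$ for $1\leq|\tau|\leq R$. Summing the series proves the lemma.
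\end{proof}

\subsection{Density along conformal rays}

\begin{proposition}\label{prop:dense}
For $m$ odd, $\cM(g_0,K)$ is dense in $\cG(g_0,K)$.
\end{proposition}

\begin{proof}
It suffices to approximate a resonance-deficient metric, which we relabel $g_0$. Take $\phi$ from Theorem \ref{thm:zeros}. Since $g_t=e^{2t\phi}g_0\to g_0$ as $t\to0$, we need only rule out that $g_t$ is resonance-deficient for all $t$ in an open interval.

Suppose that it is. The function $f(z,s)=H_0(s)D(z,s)$ is entire by Proposition \ref{prop:divisor}. With $L$ as in Proposition \ref{prop:factor}, set
\[
\Phi(z,s)=\prod_{\omega^{L+1}=1}f(z,\omega s).
\]
If $Q$ is a polynomial of degree at most $L$, then $\sum_\omega Q(\omega s)$ is constant. So Proposition \ref{prop:factor} shows that $\Phi(t,\cdot)$ has order less than $m$ for each $t$ in the interval, and Lemma \ref{lem:lelong} applies.

The function $\Phi(0,s)=\prod_\omega H_0(\omega s)$ also has order less than $m$. After increasing $q<m$, \eqref{eq:minmod} gives a sequence $h\to0$ along which $\log|\Phi(0,s(h))|\geq-|s(h)|^q$. By Jensen's formula, the number of zeros of $\Phi(\cdot,s(h))$ in $|z|<4$ is then at most
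\[
\frac1{\log(5/4)}\Bigl(\max_{|z|=5}\log|\Phi(z,s(h))|-\log|\Phi(0,s(h))|\Bigr)=O(h^{-q}).
\]
These zeros include those of $D(\cdot,s(h))$, which contradicts Theorem \ref{thm:zeros}.
\end{proof}

\subsection{The $G_\delta$ property}

\begin{proposition}\label{prop:Gdelta}
In every dimension, $\cM(g_0,K)$ is a $G_\delta$ subset of $\cG(g_0,K)$.
\end{proposition}

\begin{proof}
Let $N^\circ_g(r)$ count the resonances in the open disc $|s-n/2|<r$. The resonance-deficient metrics form the union over $k\geq1$ of the sets
\[
\{g\in\cG(g_0,K):N_g^\circ(r)\leq k+r^{m-1/k}\text{ for all }r>0\}.
\]
These sets are closed provided that $g\mapsto N_g^\circ(r)$ is lower semicontinuous for each $r$, which we now check.

Fix $g$ and $r$. Surround the resonances $\zeta$ of $g$ in the disc by small circles $\gamma_\zeta$, lying in the disc and bounding disjoint closed discs. Take $\Omega$ so large that each $\oint_{\gamma_\zeta}R_g\,ds$ has rank $m_g(\zeta)$ on $L^2(\Omega)$. As $g'\to g$, we have $\Delta_{g'}-\Delta_g\to0$ as a map $H^2(\Omega)\to L^2(\Omega)$. Hence
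\[
R_{g'}=R_g\bigl(I+(\Delta_{g'}-\Delta_g)R_g\bigr)^{-1}\longrightarrow R_g
\]
in norm on $L^2(\Omega)$, uniformly on each $\gamma_\zeta$. Rank is lower semicontinuous and subadditive, so for $g'$ near $g$,
\[
m_g(\zeta)\leq\rank\oint_{\gamma_\zeta}R_{g'}\,ds\leq\sum_{\zeta'\text{ inside }\gamma_\zeta}m_{g'}(\zeta').
\]
Summing over $\zeta$ gives $N^\circ_g(r)\leq N^\circ_{g'}(r)$.
\end{proof}

\begin{proof}[Proof of part (ii) of Theorem \ref{thm:main}]
Combine Propositions \ref{prop:dense} and \ref{prop:Gdelta}.
\end{proof}

\appendix

\section{Estimates for the smoothing term}\label{app}

Here we prove the estimate on $S=V(R_0-G_0)$ used in sections \ref{sec:det} and \ref{sec:even}.

\begin{lemma}\label{lem:smooth}
Away from the poles of $R_0$ and $G_0$, $S$ is holomorphic in trace norm, jointly in $(z,s)$ in case {\rm(b)}. For every integer $k\geq p$ and every $\kappa\geq0$,
\[
\|S(s)\|_{p/k}\leq\bigl(C(k^2+|\mu-\kappa|)\bigr)^{k+2}\,\|R_0(s)-G_0(s)\|,
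\]
where $C$ is independent of $s$, $k$ and $\kappa$.
\end{lemma}

\begin{proof}
Fix $\psi\in C_0^\infty(\Omega)$ equal to $1$ near $K$, and $\eta\in C^\infty(\R)$ equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$. For $0\leq i\leq k+1$, let
\[
\chi_i=\eta\bigl((k+2)\psi-(k+1-i)\bigr)\in C_0^\infty(\Omega).
\]
Then $\chi_0=1$ near $K$, $\chi_{i+1}=1$ near $\operatorname{supp}\chi_i$, and $\|\chi_i\|_{C^2}\leq Ck^2$. Define
\[
Y_i=(P_0+\kappa)^{-1}\bigl([\Delta_0,\chi_i]+(\kappa-\mu)\chi_i\bigr).
\]
The operator $(P_0+\kappa)^{-1}$ is bounded $H^{-1}\to H^1_0$ and $L^2\to H^2$, uniformly in $\kappa\geq0$. So $Y_i$ has norm at most $C(k^2+|\mu-\kappa|)$ as a map $L^2\to H_0^1$, hence as an element of $\cI_p$, and also as a map $H^1\to H^2$.

Any $u$ in the range of $R_0-G_0$ solves $(\Delta_0+\mu)u=0$ in $\Omega$, so $\chi_iu=Y_iu$. Since $V=V\chi_0$ and $Y_i=Y_i\chi_{i+1}$, iteration gives
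\[
S=(VY_0Y_1)\,Y_2\cdots Y_{k+1}\,(R_0-G_0).
\]
The first factor is bounded on $L^2$ by $C(k^2+|\mu-\kappa|)^2$. H\"older's inequality for Schatten classes, which holds for all positive exponents by Horn's inequality \cite[Chapter 1]{Si}, gives $\|Y_2\cdots Y_{k+1}\|_{p/k}\leq\prod_{i=2}^{k+1}\|Y_i\|_p$. This proves the estimate. The same factorization with $k=p$ and $\kappa=0$ proves holomorphy in trace norm.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} M. Bebendorf and W. Hackbusch, \emph{Existence of $\mathcal H$-matrix approximants to the inverse FE-matrix of elliptic operators with $L^\infty$-coefficients}, Numer. Math. \textbf{95} (2003), 1--28.

\bibitem{Bo} D. Borthwick, \emph{Upper and lower bounds on resonances for manifolds hyperbolic near infinity}, Comm. Partial Differential Equations \textbf{33} (2008), 1507--1539. Numbering as in arXiv:0710.3894.

\bibitem{BCHP} D. Borthwick, T. J. Christiansen, P. D. Hislop and P. A. Perry, \emph{Resonances for manifolds hyperbolic near infinity: optimal lower bounds on order of growth}, Int. Math. Res. Not. (2011); arXiv:1005.5400.

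\bibitem{BJP} D. Borthwick, C. Judge and P. A. Perry, \emph{Determinants of Laplacians and isopolar metrics on surfaces of infinite area}, Duke Math. J. \textbf{118} (2003), 61--102.

\bibitem{BP} D. Borthwick and P. A. Perry, \emph{Inverse scattering results for manifolds hyperbolic near infinity}, J. Geom. Anal. \textbf{21} (2011), 305--333; arXiv:0906.0542.

\bibitem{C05} T. Christiansen, \emph{Several complex variables and the distribution of resonances in potential scattering}, Comm. Math. Phys. \textbf{259} (2005), 711--728.

\bibitem{C06} T. Christiansen, \emph{Several complex variables and the order of growth of the resonance counting function in Euclidean scattering}, Int. Math. Res. Not. (2006), Art. ID 43160.

\bibitem{CH} T. Christiansen and P. D. Hislop, \emph{The resonance counting function for Schr\"odinger operators with generic potentials}, Math. Res. Lett. \textbf{12} (2005), 821--826.

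\bibitem{CV} C. Cuevas and G. Vodev, \emph{Sharp bounds on the number of resonances for conformally compact manifolds with constant negative curvature near infinity}, Comm. Partial Differential Equations \textbf{28} (2003), 1685--1704.

\bibitem{Cu} T. Cunningham, \emph{Schr\"odinger operators with generic potentials achieve maximal resonance density}, arXiv:2606.09358.

\bibitem{DV} T.-C. Dinh and D.-V. Vu, \emph{Asymptotic number of scattering resonances for generic Schr\"odinger operators}, Comm. Math. Phys. \textbf{326} (2014), 185--208.

\bibitem{GZ} L. Guillop\'e and M. Zworski, \emph{Polynomial bounds on the number of resonances for some complete spaces of constant negative curvature near infinity}, Asymptotic Anal. \textbf{11} (1995), 1--22.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{LG} P. Lelong and L. Gruman, \emph{Entire Functions of Several Complex Variables}, Springer, 1986.

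\bibitem{MM} R. Mazzeo and R. B. Melrose, \emph{Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature}, J. Funct. Anal. \textbf{75} (1987), 260--310.

\bibitem{Ro} D. Robert, \emph{Non linear eigenvalue problems}, arXiv:math-ph/0412015.

\bibitem{Si} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{SZ91} J. Sj\"ostrand and M. Zworski, \emph{Complex scaling and the distribution of scattering poles}, J. Amer. Math. Soc. \textbf{4} (1991), 729--769.

\bibitem{SZ93} J. Sj\"ostrand and M. Zworski, \emph{Lower bounds on the number of scattering poles}, Comm. Partial Differential Equations \textbf{18} (1993), 847--857.

\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of Functions}, 2nd ed., Oxford Univ. Press, 1939.

\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc., 2012.

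\end{thebibliography}
\end{document}
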